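\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\mathring{\mathbb{D}}}
\newcommand{\tS}{\tilde{\mathbb{S}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
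\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Orthant Toeplitz Operators via Extended Symbols]{An Index Theorem for Toeplitz Operators with Continuous Symbols on Corners of Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an index theorem for Toeplitz operators on the discrete orthant $(\Z_{\geq 0})^d$, for every $d$ and for arbitrary continuous symbols. Using M\"obius transformations, we extend the symbol by an explicit formula from the $d$-dimensional torus to a sphere of dimension $2d-1$, and show that the index is the winding number of the extension. The theorem covers families, all ten symmetry classes and perturbations along the boundary. For $d=2$ the extension can be taken of the same matrix size as the symbol. This frees Hayashi's index theorem from its factorization hypothesis and gives integration formulas for smooth symbols. For every $d\geq 3$, we show that no extension of the same size can compute the index.
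\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{Sect.1}
States localized at a corner of a gapped lattice system are counted by the index of a Toeplitz operator on an orthant. On the quarter-plane, such an operator is Fredholm exactly when two half-plane operators are invertible \cite{DH71}. Its index was computed by Coburn--Douglas--Singer, Dudu\v{c}ava and Park \cite{CDS72,Dud77,Pa90}, and indices of families of multidimensional convolution operators were studied by Deundyak \cite{De79}. Hayashi \cite{Ha23} found a formula of a geometric kind. He extended a rational matrix symbol from $\T^2$ to the boundary of the bidisk by Wiener--Hopf factorization, and proved that the index is the winding number of the extension. His theorem includes families, self-adjoint operators and real structures.

Much of the interest in such formulas comes from higher-order topological insulators \cite{BBH17}. For corners of any codimension, gapped invariants were defined in \cite{Ha21} as $K$-classes of a noncommutative algebra, and Polo Ojito--Prodan--Stoiber \cite{OPS24} developed a general $C^*$-algebraic framework. The extended symbol turns the invariant into the class of a matrix function on a sphere, and it has since been applied to inversion-symmetric systems \cite{Ha25}. In both \cite{Ha23} and \cite{Ha25}, however, the corner has codimension two, and the symbol must be rational or belong to a class admitting factorizations, which excludes general continuous symbols \cite[Remark~2.1]{Ha23}. As noted in \cite{Ha25}, the method also does not allow perturbations near the boundary. An integration formula was left open in \cite{Ha23}.

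In this paper we remove these restrictions. Let $T$ be any Fredholm element of the Toeplitz algebra of $(\Z_{\geq0})^d$, with coefficients in any unital complex or real $C^*$-algebra. In Sect.~\ref{Sect.3} we move $T$ by the M\"obius transformations of the polydisk and take an alternating product of $2^d$ shifted copies of the result. This gives a norm-continuous function $T^E$ on the boundary of the polydisk. Its values are invertible compact perturbations of a constant, it has the symmetries of $T$, and on $\T^d$ it is the direct sum of the symbol and a constant. In Sect.~\ref{Sect.4} we prove that $T^E$ computes the index, and that its $K$-class retains all the $K$-theoretic information in the operators on the faces (Theorem~\ref{main}).

Sect.~\ref{Sect.5} concerns the size of the extension. For $d=2$ and any continuous symbol, $T^E$ reduces to a function of the original size, namely the inverse of the Berezin transform of the inverse half-plane operators (Theorem~\ref{quarter}). It equals Hayashi's extension whenever the latter is defined, so \cite[Theorems~4.1 and 5.4]{Ha23} are special cases. For smooth symbols we obtain integration formulas, one of them over $\T^2$ alone (Theorem~\ref{integral}). For every $d\geq3$ we exhibit a scalar symbol of index $-1$, which shows that the literal analogue of Hayashi's theorem is false and that enlarging the matrices is unavoidable (Proposition~\ref{scalar}). Corner states are discussed in Sect.~\ref{Sect.6}.

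The idea of extending the symbol to this sphere is Hayashi's. Comparing a homomorphism with its conjugate by the shift comes from Cuntz's work on quasihomomorphisms and Bott periodicity \cite{Cu83,Cu84}. M\"obius transformations and Berezin transforms are standard tools for Toeplitz algebras; see \cite{AZ98}. The $K$-groups of the symbol algebra, a quantum odd sphere, are known \cite{Pa90,BHMS05,HNPSZ18}. What is new, to our knowledge, is the explicit extension and the index theorem for it. We do not treat irrational or non-simplicial cones, and we prove the smoothness needed to integrate the extension itself only for $d=2$.

\section{Preliminaries}
\label{Sect.2}
This section fixes notation and recalls the facts we quote. Tensor products are minimal. We treat two settings at once. In the \emph{real} setting every $C^*$-algebra carries a real structure, that is, an antilinear $*$-automorphism $a\mapsto\bar a$ of order two, and homomorphisms preserve it. In the \emph{complex} setting, real structures are ignored. Throughout, $B$ is a unital $C^*$-algebra.

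\subsection{Orthant Toeplitz Operators}
\label{Sect.2.1}
Let $\D$ be the closed unit disk, $\oD$ its interior and $\T$ its boundary. Put
\[
\tS^{2d-1}=\partial(\D^d)=\{z\in\C^d \mid \max_j|z_j|=1\}.
\]
We identify $\HH=l^2(\Z_{\geq0})$, with basis $\delta_n$, with the Hardy space by $\delta_n=w^n$. Let $S$ be the shift, $p=1-SS^*$, and $\K$ the compact operators. Let $\TT=C^*(S)$ be the Toeplitz algebra and $\sigma\colon\TT\to C(\T)$ the symbol map. Operators carry the real structure of entrywise conjugation. Functions on a conjugation-invariant subset of $\C^d$ carry the real structure $\bar a(z)=\overline{a(\bar z)}$.

Write $\HH_d$, $\TT_d$, $\K_d$ and $p_d$ for the $d$-th tensor powers, and $S_j$ for the shift in the $j$-th variable. We consider the extension
\begin{equation}\label{ext}
0\to\K_d\otimes B\to\TT_d\otimes B\to\QQ\to0 .
\end{equation}
A matrix $T$ over $\TT_d\otimes B$ is \emph{Fredholm} if its image over $\QQ$ is invertible. Applying $\sigma$ in the $j$-th factor gives the $j$-th \emph{face operator} of $T$, and applying it in all factors gives the \emph{symbol}. The kernels of the $d$ face maps intersect in their product $\K_d\otimes B$. Hence $T$ is Fredholm if and only if all its face operators are invertible; see \cite{DH71} and \cite[Sect.~4]{Ha21}.

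Each matrix $f$ over $C(\T^d)\otimes B$ has a Toeplitz operator $T_f$, a matrix over $\TT_d\otimes B$ with symbol $f$. For $B=C(X)$ with $X$ compact Hausdorff, a Fredholm $T$ is a norm-continuous family of Fredholm operators on the orthant, parametrized by $X$.

\subsection{$K$-Theory via Invertible Elements}
\label{Sect.2.2}
We write $K_i$ for complex $K$-theory ($i=0,1$) or for $KO$-theory ($i=-1,\dots,6$), according to the setting. A real structure is extended to matrices entrywise. For $i=3,\dots,6$ we follow this by conjugation with a direct sum of copies of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Put $u^\tau=\bar u^*$. For unital $A$, let $G^{(i)}(A)$ be the set of invertible matrices over $A$ that satisfy the relation below and whose size is a multiple of that of the neutral matrix of \cite{BL16}.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
degree & relation & type\\ \hline\hline
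complex, $i=1$ & none & multiplicative\\
real, $i=1,5$ & $\bar u=u$ & multiplicative\\ \hline
complex, $i=0$ & $u^*=u$ & form, $\flat=*$\\
real, $i=0,4$ & $u^*=u=\bar u$ & form, $\flat=*$\\
real, $i=2,6$ & $u^*=u=-\bar u$ & form, $\flat=*$\\
real, $i=-1,3$ & $u^\tau=u$ & form, $\flat=\tau$\\ \hline
\end{tabular}
\end{center}
In the form types, $\flat$ reverses products and $u^\flat=u$. Let $I\in G^{(i)}(\C)$ denote a direct sum of neutral matrices, of the size required by the context. It is the identity for odd $i$, and a sum of copies of $\mathrm{diag}(1,-1)$ for $i=0$.

By Boersema--Loring \cite{BL16} and polar decomposition, $K_i(A)$ is the quotient of $G^{(i)}(A)$ by homotopy and stabilization by $I$, with direct sum as addition. A homomorphism $\rho$ between unital algebras, not necessarily unital itself, acts by
\begin{equation}\label{nonunital}
\rho_*[u]=[\rho(u)+(1-\rho(1))I].
\end{equation}
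For nonunital $A$, an element $u\in G^{(i)}(A^+)$ with scalar part $u_0$ defines the class $[u]-[u_0]\in K_i(A)$. We identify $K_i(\K_d\otimes A)$ with $K_i(A)$ by means of $p_d$.

We say that $T$ is \emph{Fredholm of class $i$} if its image over $\QQ$ lies in $G^{(i)}(\QQ)$. We denote the class of that image by $[T]\in K_i(\QQ)$ and put
\[
\ind T=\partial[T]\in K_{i-1}(B),
\]
where $\partial$ is the boundary map of \eqref{ext}, normalized by $\ind S^*=1$. For $B=C(X)$ this is the family index considered in \cite{Ha23}.

Let $\partial'$ be the boundary map for the restriction of functions from $\D^d$ to $\tS^{2d-1}$. The Bott element is $b=\partial'[w\mapsto\bar w]\in K_0(C_0(\oD))$. Bott periodicity \cite{At66,Ka80} says that, in both settings and for every $A$, the product with $b$ is an isomorphism $K_i(A)\to K_i(C_0(\oD)\otimes A)$. Define
\[
\beta\colon K_i(C(\tS^{2d-1})\otimes B)\to K_{i-1}(B)
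\quad\text{by}\quad
\partial' y=b^{\times d}\times\beta(y).
\]
Thus $\beta$ kills the classes that are constant on the sphere, and is the periodicity isomorphism on the reduced group. For $d=2$ it is the map $\beta$ of \cite{Ha23}.

For continuous $g\colon\tS^{2d-1}\to GL_n(\C)$, the integer $W_{2d-1}(g)=\beta[g]$ is the winding number. If $g$ is Lipschitz and the sphere is oriented as the boundary of $\D^d$, then
\begin{equation}\label{winding}
W_{2d-1}(g)=-\frac{(d-1)!}{(2d-1)!\,(2\pi\sqrt{-1})^d}\int_{\tS^{2d-1}}\tr(g^{-1}dg)^{2d-1}.
\end{equation}
For smooth maps on the round sphere this is the usual transgression formula for the Chern character. The Lipschitz case follows by radial projection, which is bi-Lipschitz, and by mollification and bounded convergence.

\section{Extension of Symbols Through M\"obius Transformations}
\label{Sect.3}
We first deform an operator over the polydisk (Sect.~\ref{Sect.3.1}). The deformation is only strongly continuous. A difference construction (Sect.~\ref{Sect.3.2}) turns it into a norm-continuous extension of the symbol (Sect.~\ref{Sect.3.3}).

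\subsection{M\"obius Endomorphisms of the Toeplitz Algebra}
\label{Sect.3.1}
For $z\in\D$, let
\[
\varphi_z(w)=\frac{w+z}{1+\bar zw}.
\]
For $|z|=1$ this is the constant $z$. The operator $T_{\varphi_z}$ is an isometry commuting with $S$. Since $\TT$ is the universal $C^*$-algebra generated by an isometry \cite{Co67}, there is a unital endomorphism $\alpha_z$ of $\TT$ with $\alpha_z(S)=T_{\varphi_z}$. Checking on monomials gives
\begin{equation}\label{alpha}
\alpha_z(T_f)=T_{f\circ\varphi_z}\quad(z\in\D),\qquad
\alpha_z(a)=\sigma(a)(z)\,1\quad(z\in\T,\ a\in\TT).
\end{equation}

Let $\EE$ be the $C^*$-algebra of bounded $*$-strongly continuous functions from $\D$ to the bounded operators on $\HH$. The norm-continuous compact-valued functions form a closed ideal $\EE_0=C(\D)\otimes\K$ of $\EE$.

\begin{lemma}\label{moebius}
The formula $\alpha(a)(z)=\alpha_z(a)$ defines a homomorphism $\alpha\colon\TT\to\EE$, and $\alpha(a)-S\alpha(a)S^*\in\EE_0$ for all $a\in\TT$.
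\end{lemma}

\begin{proof}
If $z_k\to z$, then $\varphi_{z_k}\to\varphi_z$ boundedly and almost everywhere on $\T$. Hence $\alpha(S)\in\EE$, and therefore $\alpha(\TT)\subset\EE$. The real structure is preserved because $\overline{\varphi_z(\bar w)}=\varphi_{\bar z}(w)$.

The maps $\alpha$ and $S\alpha(\cdot)S^*$ are $*$-homomorphisms, so the elements on which they agree modulo $\EE_0$ form a $C^*$-subalgebra. Since $\alpha(S)$ commutes with $S$,
\[
\alpha(S)-S\alpha(S)S^*=\alpha(S)p\in\EE_0 .
\]
The subalgebra thus contains $S$ and equals $\TT$.
\end{proof}

For $z\in\D^d$ we write $\alpha_z=\alpha_{z_1}\otimes\dots\otimes\alpha_{z_d}\otimes\id_B$. If $z\in\tS^{2d-1}$, then $\alpha_z$ kills $\K_d\otimes B$ by \eqref{alpha}. In particular, $\alpha_z(T)$ is invertible at every point of the sphere when $T$ is Fredholm.

\subsection{Differences of Invertible Elements}
\label{Sect.3.2}
Fix a matrix size and put $I_0=I$. Let $A$ be unital and let $u,v\in G^{(i)}(A)$ have the size of $I_k$. In the multiplicative types, define
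\[
I_{k+1}=1,\qquad \Delta_k(u,v)=uv^{-1}.
\]
In the form types, define $I_{k+1}=I_k\oplus(-I_k)$ and
\[
\Delta_k(u,v)=C^\flat\begin{pmatrix}u&0\\0&-v\end{pmatrix}C,
\qquad
C=\frac12\begin{pmatrix}1+\gamma&1-\gamma\\1-\gamma&1+\gamma\end{pmatrix},
\qquad \gamma=v^{-1}I_k .
\]
These operations commute with unital homomorphisms.

\begin{lemma}\label{difference}
We have $\Delta_k(u,v)\in G^{(i)}(A)$ and $\Delta_k(v,v)=I_{k+1}$, and
\[
[\Delta_k(u,v)]-[I_{k+1}]=[u]-[v].
\]
Moreover, $\Delta_k(u,I_k)$ is $u$ in the multiplicative types and $u\oplus(-I_k)$ in the form types.
\end{lemma}

\begin{proof}
In the multiplicative types this is the rule $[uv]=[u]+[v]$. Consider a form type. The matrix $C$ is similar to $1\oplus\gamma$, hence invertible. In the real setting with $i$ even, $v$ and $I_k$ are both real or both imaginary, so $\bar C=C$. In all cases, therefore, $x\mapsto C^\flat xC$ preserves $G^{(i)}(A)$.

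Since $v\gamma=\gamma^\flat v=I_k$, multiplying out gives
\[
\Delta_k(v,v)=\frac12\begin{pmatrix}v\gamma+\gamma^\flat v&\gamma^\flat v-v\gamma\\ v\gamma-\gamma^\flat v&-v\gamma-\gamma^\flat v\end{pmatrix}=I_{k+1}.
\]
Conjugation by real rotations joins $C\oplus1$ to $1\oplus C$ through invertible matrices, which are real if $C$ is. Hence $[C^\flat xC]+[y]=[x]+[C^\flat yC]$ for all $x,y\in G^{(i)}(A)$ of the size of $C$. Taking $x=u\oplus(-v)$ and $y=v\oplus(-v)$ gives the formula for the class. Finally, $C=1$ when $v=I_k$.
\end{proof}

Now let $u_\bullet=(u_J)$ be a family of elements of $G^{(i)}(A)$ of the size of $I$, indexed by the subsets $J\subset\{1,\dots,d\}$. Put $u^{(0)}_J=u_J$ and
\[
u^{(k)}_J=\Delta_{k-1}\bigl(u^{(k-1)}_J,\,u^{(k-1)}_{J\cup\{k\}}\bigr)\quad\text{for }J\subset\{k+1,\dots,d\},
\]
and set $\Delta(u_\bullet)=u^{(d)}_\emptyset$. For example, in the multiplicative types with $d=2$,
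\[
\Delta(u_\bullet)=u_\emptyset\,u_{\{1\}}^{-1}\,u_{\{1,2\}}\,u_{\{2\}}^{-1}.
\]
We call the family \emph{degenerate in direction $j$} if $u_J=u_{J\cup\{j\}}$ for all $J$.

\begin{lemma}\label{cube}
\begin{enumerate}
\item[(i)] $[\Delta(u_\bullet)]-[I_d]=\sum_J(-1)^{|J|}[u_J]$.
\item[(ii)] If $u_\bullet$ is degenerate in some direction, then $\Delta(u_\bullet)=I_d$.
\item[(iii)] If $u_J=I$ for all $J\neq\emptyset$, then $\Delta(u_\bullet)-I_d=(u_\emptyset-I)\oplus0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from Lemma~\ref{difference} by induction. For (ii), degeneracy in direction $j$ persists through the first $j-1$ steps. Then $u^{(j)}_J=I_j$ for all $J$, and hence $u^{(k)}_J=I_k$ for all $k\geq j$.
\end{proof}

By naturality, if all $u_J$ commute with a projection of $A$ (a real one in the real setting), then $\Delta(u_\bullet)$ can be computed separately on its range and on its complement.

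\subsection{The Extended Symbol}
\label{Sect.3.3}
Let $\MM$ be the $C^*$-algebra of all bounded functions on $\tS^{2d-1}$ with values in $\mathcal{B}(\HH_d)\otimes B$. Write $S_J=\prod_{j\in J}S_j$.

\begin{definition}\label{defE}
Let $T$ be Fredholm of class $i$. Define $A_J\in G^{(i)}(\MM)$ by
\[
A_J(z)=S_J\,\alpha_z(T)\,S_J^*+(1-S_JS_J^*)I,\qquad z\in\tS^{2d-1}.
\]
The \emph{extended symbol} of $T$ is $T^E=\Delta(A_\bullet)\in G^{(i)}(\MM)$.
\end{definition}

The definition involves no choices and depends only on the face operators of $T$. For $T=T_f$, the operator $\alpha_z(T)$ is the Toeplitz operator with symbol $f\circ(\varphi_{z_1}\times\dots\times\varphi_{z_d})$.

\begin{proposition}\label{extension}
The entries of $T^E-I_d$ lie in $C(\tS^{2d-1})\otimes\K_d\otimes B$. If $f$ is the symbol of $T$, then
\begin{equation}\label{torus}
T^E(z)=I_d+p_d\otimes\bigl((f(z)-I)\oplus0\bigr)\qquad(z\in\T^d).
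\end{equation}
\end{proposition}

\begin{proof}
We introduce an algebra that will also be used in Sect.~\ref{Sect.4}. Put
\begin{gather*}
\DD=\{(x,y)\in\EE\oplus\EE\mid x-y\in\EE_0\},\\
e(x,y)=(y,y),\qquad \rho(a)=(\alpha(a),S\alpha(a)S^*).
\end{gather*}
Then $e$ is a unital idempotent endomorphism of $\DD$ with kernel $\EE_0\oplus0$. By Lemma~\ref{moebius}, $\rho\colon\TT\to\DD$ is a homomorphism. Let
\[
\PP=\DD^{\otimes d}\otimes B,\qquad \rho_d=\rho^{\otimes d}\otimes\id_B .
\]
Let $e_j$ be $e$ acting on the $j$-th factor of $\PP$, and let $e_J=\prod_{j\in J}e_j$.

For any algebra $A$ with commuting idempotent endomorphisms $e_1,\dots,e_d$, write $A^\circ=\bigcap_j\Ker e_j$. The bounded linear map $\prod_j(1-e_j)$ is a projection onto $A^\circ$. Applying it to elementary tensors shows that
\[
\PP^\circ=\EE_0^{\otimes d}\otimes B=C(\D^d)\otimes\K_d\otimes B .
\]

Taking the first coordinate in each factor $\DD$, and evaluating at the points of the sphere, defines a unital homomorphism $\pi\colon\PP\to\MM$. It satisfies
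\begin{equation}\label{pi}
\pi(e_J\rho_d(a))(z)=S_J\alpha_z(a)S_J^*\qquad(a\in\TT_d\otimes B).
\end{equation}
Let $\NN=\bigcap_J\Ker(\pi\circ e_J)$. This ideal is invariant under each $e_j$, and $\NN^\circ=C_0(\oD^d)\otimes\K_d\otimes B$. The map $\PP^\circ\to(\PP/\NN)^\circ$ is onto, as one sees by applying $\prod_j(1-e_j)$ to a lift. Hence $\pi$ identifies
\[
(\PP/\NN)^\circ=C(\tS^{2d-1})\otimes\K_d\otimes B .
\]
By \eqref{pi}, $\rho_d$ maps $\K_d\otimes B$ into $\NN$, so it induces a homomorphism $\QQ\to\PP/\NN$.

Now put
\begin{equation}\label{u}
u=\rho_d(T)+(1-\rho_d(1))I\in G^{(i)}(\PP/\NN),\qquad U=\Delta\bigl((e_Ju)_J\bigr).
\end{equation}
We have $\pi(e_Ju)=A_J$ by \eqref{pi}, so $\pi(U)=T^E$. For each $j$, the family $(e_je_Ju)_J$ is degenerate in direction $j$. Thus $e_jU=I_d$ by Lemma~\ref{cube}(ii), and $U-I_d$ has entries in $(\PP/\NN)^\circ$. This proves the first assertion.

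For $z\in\T^d$ we have $\alpha_z(T)=1\otimes f(z)$, so all $A_J(z)$ are diagonal in the basis $(\delta_n)_{n\in(\Z_{\geq0})^d}$. On $\delta_n$ with $n_j\geq1$, the family is degenerate in direction $j$. On $\delta_0$ it equals $f(z)$ for $J=\emptyset$ and $I$ otherwise. Lemma~\ref{cube}(ii) and (iii) give \eqref{torus}.
\end{proof}

Accordingly, $T^E$ defines a class in $K_i(C(\tS^{2d-1})\otimes B)$, namely its difference with the constant $I_d$. We denote this class by $[T^E]$.

\section{Index Theorem for Orthant Toeplitz Operators via Extended Symbols}
\label{Sect.4}
We can now state our main result.

\begin{theorem}\label{main}
Let $d\geq1$ and let $B$ be a unital $C^*$-algebra, in the complex or the real setting. If a matrix $T$ over $\TT_d\otimes B$ is Fredholm of class $i$, then
\[
\ind T=\beta([T^E])\quad\text{in }K_{i-1}(B).
\]
Moreover, $[T]\mapsto[T^E]$ is an isomorphism $K_i(\QQ)\to K_i(C(\tS^{2d-1})\otimes B)$.
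\end{theorem}

For the proof we construct a morphism $\Phi$ from the long exact sequence of \eqref{ext} to that of the pair $(\D^d,\tS^{2d-1})$. Part of it is the following diagram.
\begin{equation}\label{ladder}
\begin{CD}
K_i(\TT_d\otimes B)@>>>K_i(\QQ)@>\partial>>K_{i-1}(B)\\
@V\Phi_{\TT}VV@V\Phi_{\QQ}VV@V\Phi_{\K}VV\\
K_i(C(\D^d)\otimes B)@>>>K_i(C(\tS^{2d-1})\otimes B)@>\partial'>>K_{i-1}(C_0(\oD^d)\otimes B)
\end{CD}
\end{equation}

\subsection{Construction of the Map $\Phi$}
\label{Sect.4.1}

\begin{lemma}\label{chi}
Let $A$ be a $C^*$-algebra with commuting idempotent endomorphisms $e_1,\dots,e_d$, and let $\iota\colon A^\circ\to A$ be the inclusion. Then $\iota_*$ is injective, and there is a unique homomorphism $\chi\colon K_i(A)\to K_i(A^\circ)$ with
\[
\iota_*\chi=\prod_j(1-e_{j*}).
\]
It is natural for homomorphisms intertwining the $e_j$. For an invariant ideal $N$, it intertwines the boundary maps of $N\to A\to A/N$ and $N^\circ\to A^\circ\to(A/N)^\circ$.
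\end{lemma}

\begin{proof}
Let $A_0=A$ and $A_k=\bigcap_{j\leq k}\Ker e_j$. The extension
\[
0\to A_k\to A_{k-1}\to e_k(A_{k-1})\to0
\]
splits by the inclusion. So $K_i(A_k)$ embeds in $K_i(A_{k-1})$ as the range of $1-e_{k*}$. By induction, $\iota_*$ is injective with range that of $\prod_j(1-e_{j*})$, which defines $\chi$. The second sequence in the statement is exact because $\prod_j(1-e_j)$ projects onto the joint kernels. The remaining assertions can be checked after applying the injective map $\iota_*$. They then follow from functoriality and the naturality of boundary maps.
\end{proof}

In the notation of the proof of Proposition~\ref{extension}, $\rho_d$ is a morphism from \eqref{ext} to the extension $0\to\NN\to\PP\to\PP/\NN\to0$. The joint kernels of the latter form the extension
\[
0\to C_0(\oD^d)\to C(\D^d)\to C(\tS^{2d-1})\to0
\]
tensored with $\K_d\otimes B$. We define $\Phi=\chi\circ\rho_{d*}$ on each of the three terms. By Lemma~\ref{chi} this is a morphism of long exact sequences.

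\begin{lemma}\label{quotient}
$\Phi_\QQ[T]=[T^E]$.
\end{lemma}

\begin{proof}
For $u$ and $U$ in \eqref{u}, we have $\rho_{d*}[T]=[u]$ by \eqref{nonunital}. Lemma~\ref{cube}(i) gives
\[
\iota_*[T^E]=[U]-[I_d]=\sum_J(-1)^{|J|}[e_Ju]=\prod_j(1-e_{j*})[u]=\iota_*\chi[u]. \qedhere
\]
\end{proof}

\begin{lemma}\label{bott}
For $x\in K_i(B)$ we have $\Phi_\K(x)=b^{\times d}\times x$ and $\Phi_\TT([1]\times x)=[1]\times x$.
\end{lemma}

\begin{proof}
First let $d=1$ and $B=\C$. By \eqref{torus}, the class of $(S^*)^E$ is that of $w\mapsto\bar w$ on $\T$. Since $\partial[S^*]=[p]$, the commutativity of \eqref{ladder} and Lemma~\ref{quotient} give $\Phi_\K[p]=b$. In other words, if $\NN_1\subset\DD$ is the ideal of pairs vanishing on $\T$ and $y=\rho_*[p]\in K_0(\NN_1)$, then $(1-e_*)y=\iota_*b$.

For general $d$ and $B$, the restriction of $\rho_d$ to $\K_d\otimes B$ factors through $\NN_1^{\otimes d}\otimes B\subset\NN$. This subalgebra is invariant and has the same joint kernel as $\NN$. External products are natural and bilinear, so
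\[
\prod_j(1-e_{j*})\,\rho_{d*}([p]^{\times d}\times x)
=\bigl((1-e_*)y\bigr)^{\times d}\times x
=\iota_*(b^{\times d}\times x).
\]
This is the first formula. The second follows in the same way from the identity
\[
(1-e_*)\rho_*[1]=[(1,1-p)]-[(1-p,1-p)]=[(p,0)]
\]
in $K_0(\DD)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{Sect.4.2}
By \eqref{ladder} and Lemmas~\ref{quotient} and \ref{bott},
\[
\partial'[T^E]=\partial'\Phi_\QQ[T]=\Phi_\K(\ind T)=b^{\times d}\times\ind T .
\]
By the definition of $\beta$, this is the index formula.

The map $\Phi_\K$ is an isomorphism by Bott periodicity. For $d=1$, the map $\Phi_\QQ$ is the identity of $K_i(C(\T)\otimes B)$ by \eqref{torus}, so $\Phi_\TT$ is an isomorphism by the five lemma. The disk contracts equivariantly to a point. Hence Lemma~\ref{bott} recovers the known fact that $B\to\TT\otimes B$ is an isomorphism in $K$-theory for every $B$. By iteration, so is $B\to\TT_d\otimes B$. Lemma~\ref{bott} now shows that $\Phi_\TT$ is an isomorphism for every $d$, and the five lemma shows the same for $\Phi_\QQ$. \qed

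\medskip
The extended symbol can be cut down to finite matrices. Let $\Pi_m$ be the projection onto the span of the $\delta_n$ with $\max_jn_j<m$, and regard $T^E_m=\Pi_mT^E\Pi_m$ as a finite matrix over $C(\tS^{2d-1})\otimes B$.

\begin{corollary}\label{finite}
For all large $m$, the matrix $T^E_m$ lies in $G^{(i)}(C(\tS^{2d-1})\otimes B)$, restricts on $\T^d$ to the direct sum of the symbol of $T$ and a constant, and satisfies $\ind T=\beta([T^E_m])$. In particular, if $f\colon\T^d\to GL_N(\C)$ is continuous and $T_f$ is Fredholm, then
\[
\dim\Ker T_f-\dim\Ker T_f^*=W_{2d-1}\bigl((T_f)^E_m\bigr)\quad\text{for all large }m.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{extension}, $T^E_m+(1-\Pi_m)I_d$ converges to $T^E$ in norm. The relations defining $G^{(i)}$ are real linear and are preserved by the compression. So for large $m$ the segment joining these two elements lies in $G^{(i)}$. Since $\beta$ kills constants, Theorem~\ref{main} and \eqref{torus} give the result.
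\end{proof}

\section{The Size of Extended Symbols and Integration Formulas}
\label{Sect.5}
The construction above enlarges the matrices. In this section we show that, for Toeplitz operators $T_f$, the enlargement can be undone when $d=2$ and cannot be undone when $d\geq3$.

\subsection{Quarter-Plane Operators with Continuous Symbols}
\label{Sect.5.1}
For $\zeta\in\oD$, let $k_\zeta(w)=\sqrt{1-|\zeta|^2}/(1-\bar\zeta w)$ be the normalized reproducing kernel. For a matrix $a$ of operators, $\langle a\xi,\xi\rangle$ denotes the matrix over $B$ obtained by applying the vector state of $\xi$ to each entry.

\begin{theorem}\label{quarter}
Let $f\in G^{(i)}(C(\T^2)\otimes B)$ and suppose that $T_f$ is Fredholm. Then the formulas $f^e=f$ on $\T^2$ and
\begin{equation}\label{berezin}
f^e(z_1,z_2)^{-1}=
\begin{cases}
\langle T_{f(\cdot,z_2)}^{-1}k_{z_1},k_{z_1}\rangle,& |z_1|<1,\ |z_2|=1,\\[2pt]
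\langle T_{f(z_1,\cdot)}^{-1}k_{z_2},k_{z_2}\rangle,& |z_1|=1,\ |z_2|<1,
\end{cases}
\end{equation}
define an element $f^e\in G^{(i)}(C(\tS^3)\otimes B)$ of the same size as $f$. We have $[f^e]=[(T_f)^E]$, and hence $\ind T_f=\beta([f^e])$.

If $B=C(X)$ and $f(\cdot,z_2,x)=f_-f_+$ is a canonical factorization, with $f_+$ and $f_-$ continuous and invertible on the closed inner and outer disks of the Riemann sphere and holomorphic in their interiors, then
\begin{equation}\label{hayashi}
f^e(z_1,z_2,x)=f_-(\bar z_1^{-1})f_+(z_1)\qquad(z_1\in\D).
\end{equation}
The same holds with the variables exchanged.
\end{theorem}

Formula \eqref{hayashi} is the definition of the extension in \cite{Ha23}. So this theorem contains \cite[Theorems~4.1 and 5.4]{Ha23}, with the hypothesis of rationality deleted.

\begin{proof}
We work on the face $\D\times\T$; the other face is treated in the same way. Put $B'=C(\T)\otimes B$, where $C(\T)$ carries the second variable. The face operator $(\id\otimes\sigma)(T_f)$ is an invertible matrix over $\TT\otimes B'$. Let $L$ be its image under $\alpha\otimes\id$, so that $\alpha_z(T_f)=L(z)\otimes1$ on $\HH\otimes\HH$. With respect to $\HH=p\HH\oplus(1-p)\HH$, write
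\[
L=\begin{pmatrix}a&r\\c&D\end{pmatrix},\qquad L'=SLS^*+pI .
\]

(i) \emph{The extension.} Each $L(z)$ is a Toeplitz operator by \eqref{alpha}, so $S^*LS=L$. Therefore $D=(1-p)L(1-p)=SLS^*$ is invertible on $(1-p)\HH$, and $L'=I\oplus D$. It follows that the Schur complement $s=a-rD^{-1}c$ is invertible, with
\[
s(z)^{-1}=\langle L(z)^{-1}\delta_0,\delta_0\rangle .
\]
The entries of $a$, $r$, $c$ and $rD^{-1}c$ lie in the ideal $\EE_0\otimes B'$, since each has a factor $p$. So $s$ is norm continuous on $\D\times\T$. On $\T^2$ we have $r=c=0$ and $s=f$. Each of $a$, $D$, $rD^{-1}c$ and the off-diagonal part of $L$ satisfies the relation defining $G^{(i)}$, because $L$ does and $p$ is real. Hence $s$ belongs to $G^{(i)}$.

For $\zeta\in\oD$ and $y\in\TT$ we have $\langle\alpha_\zeta(y)\delta_0,\delta_0\rangle=\langle yk_\zeta,k_\zeta\rangle$. Indeed, for $y=S^mS^{*n}$ both sides equal $\zeta^m\bar\zeta^n$, and these elements span a dense subspace. Thus $s$ is the function $f^e$ in \eqref{berezin}.

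(ii) \emph{The $K$-class.} For $0\leq t\leq1$, put
\[
L_t=\begin{pmatrix}a-(1-t^2)rD^{-1}c&tr\\tc&D\end{pmatrix}.
\]
Its Schur complement is $s$ for all $t$, so $L_t$ belongs to $G^{(i)}$. We have $L_1=L$ and $L_0=f^e\oplus D$, and $L_t=L$ over $\T^2$. Define a family by
\begin{align*}
A^t_\emptyset&=L_t\otimes1,& A^t_{\{1\}}&=L'\otimes1,\\
A^t_{\{2\}}&=L_t\otimes(1-p)+I\otimes p,& A^t_{\{1,2\}}&=L'\otimes(1-p)+I\otimes p,
\end{align*}
and let $F_t=\Delta(A^t_\bullet)$. At $t=1$ this is the family of Definition~\ref{defE}, so $F_1=(T_f)^E$ on this face.

On $\HH\otimes(1-p)\HH$ the family is degenerate in direction $2$, so $F_t=I_2$ there. On $\HH\otimes p\HH$ the family is $(L_t,L',I,I)$, which we regard over $C[0,1]\otimes\EE\otimes B'$. Modulo $C[0,1]\otimes\EE_0\otimes B'$ we have $L_t\equiv L\equiv L'$ by Lemma~\ref{moebius}, so the family is degenerate in direction $1$ in the quotient. By Lemma~\ref{cube}(ii), $F_t-I_2$ is therefore compact-valued and norm continuous in $(t,z)$.

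At $t=0$ the family is degenerate in direction $1$ on $(1-p)\HH\otimes p\HH$, and it equals $(f^e,I,I,I)$ on $p\HH\otimes p\HH$. Hence
\[
F_0=I_2+p_2\otimes\bigl((f^e-I)\oplus0\bigr).
\]
Lemma~\ref{cube} is symmetric in the directions, so the other face carries a homotopy with the same properties. Both homotopies are constant over $\T^2$, so they glue. This proves $[(T_f)^E]=[f^e]$, and Theorem~\ref{main} gives the index formula.

(iii) \emph{Comparison with factorizations.} The inverse of $T_{f_-f_+}=T_{f_-}T_{f_+}$ is $T_{f_+^{-1}}T_{f_-^{-1}}$. Since $S^*k_\zeta=\bar\zeta k_\zeta$, for each vector $v$ we have
\[
T_{f_-^{-1}}(k_\zeta v)=k_\zeta\,f_-(\bar\zeta^{-1})^{-1}v,\qquad
T_{f_+^{-1}}^*(k_\zeta v)=k_\zeta\,(f_+(\zeta)^{-1})^*v .
\]
So the right-hand side of \eqref{berezin} is $f_+(z_1)^{-1}f_-(\bar z_1^{-1})^{-1}$, which proves \eqref{hayashi}.
\end{proof}

\subsection{Integration Formulas}
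\label{Sect.5.2}
The corners of $\tS^3$ do not obstruct integration when the symbol is smooth. Orient $\T^2$ by $d\theta_1\wedge d\theta_2$, where $z_j=e^{\sqrt{-1}\theta_j}$.

\begin{theorem}\label{integral}
Let $f\colon\T^2\to GL_N(\C)$ be smooth, with $T_f$ Fredholm. Let $f=f_-f_+$ and $f=g_-g_+$ be the canonical factorizations in $z_1$ and in $z_2$ respectively, normalized by $f_-=1$ at $z_1=\infty$ and $g_-=1$ at $z_2=\infty$. Then
\begin{align*}
\ind T_f&=\frac1{24\pi^2}\Bigl(\int_{\D\times\T}+\int_{\T\times\D}\Bigr)\tr\bigl((f^e)^{-1}df^e\bigr)^3\\
&=\frac1{8\pi^2}\int_{\T^2}\Bigl(\tr\bigl(g_-^{-1}dg_-\wedge dg_+\,g_+^{-1}\bigr)-\tr\bigl(f_-^{-1}df_-\wedge df_+\,f_+^{-1}\bigr)\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
For $s\geq0$, let $\mathcal W_s$ be the algebra of functions on $\T$ with $\sum_n(1+|n|)^s|\hat h(n)|<\infty$. A matrix function over $\mathcal W_s$ whose Toeplitz operator is invertible on $l^2$ has a canonical factorization over $\mathcal W_s$ \cite{CG81}. So $T_{f(\cdot,z_2)}$ is invertible on the analytic part of $\mathcal W_s^N$, and it depends smoothly on $z_2$ as an operator on that space. With our normalization, $f_+^{-1}=T_{f(\cdot,z_2)}^{-1}1$, computed column by column. Hence $z_2\mapsto f_\pm(\cdot,z_2)$ is smooth into matrices over $\mathcal W_s$ for every $s$, and the same holds for $g_\pm$.

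By \eqref{hayashi}, $f^e$ is smooth on each of the two closed solid tori, and so is Lipschitz on $\tS^3$. The first formula follows from Theorem~\ref{quarter} and \eqref{winding}.

Write $\omega(h)=\tr(h^{-1}dh)^3$. For invertible matrix functions $h$ and $h'$, put $\xi=h^{-1}dh$ and $\eta=dh'\,h'^{-1}$. Expanding $\omega(hh')=\tr(\xi+\eta)^3$ and using $d\xi=-\xi^2$ and $d\eta=\eta^2$ gives the Polyakov--Wiegmann identity \cite{PW84}
\[
\omega(hh')=\omega(h)+\omega(h')-3\,d\tr(\xi\wedge\eta).
\]
Apply it to the two factors in \eqref{hayashi}. One is antiholomorphic in $z_1$ and the other is holomorphic. So each of $\xi$ and $\eta$ involves only two differentials, and $\omega(h)=\omega(h')=0$. The same applies on the other face. The oriented boundaries of $\D\times\T$ and $\T\times\D$ are $\T^2$ and $-\T^2$, and Stokes' theorem gives the second formula.
\end{proof}

Dudu\v{c}ava's formula \cite{Dud77} also uses factorizations; we have not compared it term by term with the second expression above.

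\begin{example}
The symbol of \cite[Example~4.9]{Ha23} has the factorizations
\[
\begin{pmatrix}z_1&-z_2^{-1}\\z_2&z_1^{-1}\end{pmatrix}
=\begin{pmatrix}1&0\\-z_2/z_1&1\end{pmatrix}\begin{pmatrix}z_1&-z_2^{-1}\\2z_2&0\end{pmatrix}
=\begin{pmatrix}1&-z_1/z_2\\0&1\end{pmatrix}\begin{pmatrix}2z_1&0\\z_2&z_1^{-1}\end{pmatrix}.
\]
The trace for $g_\pm$ is $d\theta_1\wedge d\theta_2$, and the trace for $f_\pm$ is its negative. Theorem~\ref{integral} gives index $1$, the known value.
\end{example}

\subsection{An Obstruction in Higher Codimension}
\label{Sect.5.3}
For $n<d$ the group $\pi_{2d-1}(GL_n(\C))$ is finite. Hence $W_{2d-1}$ vanishes on all maps into $GL_n(\C)$, and a nonzero index can only be the winding number of a function of size at least $d$.

\begin{proposition}\label{scalar}
For every $d\geq3$ there is a scalar Laurent polynomial $f$ on $\T^d$ such that $T_f$ is Fredholm of index $-1$. Consequently, no extension of $f$ to a map $\tS^{2d-1}\to GL_1(\C)$ has winding number $\ind T_f$.
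\end{proposition}

The proof starts from the Douglas--Howe example \cite{DH71} of a quarter-plane operator that is Fredholm but not invertible. We verify the properties we need, and make no claim of priority for the existence of scalar symbols of nonzero index.

\begin{proof}
Let $t=z_1/z_2$ and
\[
q=16t^2-36t+27t^{-1}=t^{-1}(2t-3)^2(4t+3).
\]
This function has no zeros on $\T^2$ and has winding number zero in each variable, so $T_q$ is Fredholm. It preserves the space $V_n$ of homogeneous polynomials of degree $n-1$, on which it acts as the $n\times n$ Toeplitz matrix of $q(t)$. It vanishes on $V_1=\C$.

Suppose that a polynomial $x(t)\neq0$ of degree less than $n$ lies in the kernel of this matrix. Then $tq(t)x(t)\equiv c \pmod{t^{n+1}}$ for a constant $c$. Thus $x\equiv c/(tq)$ modulo $t^{n+1}$, so $c\neq0$ and the $n$-th Taylor coefficient of $1/(tq)$ vanishes. With $s=2t/3$,
\[
\frac{27}{tq}=\frac1{(1-s)^2(1+2s)}=\sum_{n\geq0}\frac{3n+5+4(-2)^n}{9}\,s^n .
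\]
This coefficient vanishes only for $n=1$. Hence $T_q=0\oplus T'$ on $V_1\oplus V_1^\perp$, where $T'$ is Fredholm and is a direct sum of invertible matrices. Therefore $T'$ is invertible.

Let $h$ be a scalar symbol in further variables such that $T_h$ is Fredholm of index $-1$. Then
\[
T_{q+\varepsilon h}=\varepsilon T_h\oplus(T'\otimes1+\varepsilon\,1\otimes T_h).
\]
For small $\varepsilon>0$ the second summand is invertible, so the index is again $-1$. This raises $d$ by two. Starting from $h=z_3$, we obtain all odd $d\geq3$.

It remains to treat $d=4$. Take
\[
f=q+\varepsilon\,(z_3/z_1+54\,z_2/z_3)+\varepsilon^2z_4,
\]
and decompose $\HH_4$ into $V_1\otimes\HH_2$ and its complement. The blocks of $T_f$ are
\[
\begin{pmatrix}
\varepsilon^2S_4&\varepsilon\,\langle\,\cdot\,,z_1\rangle\otimes S_3\\
54\,\varepsilon\,z_2\otimes S_3^*&T'\otimes1+O(\varepsilon)
\end{pmatrix}.
\]
Since $T'z_1=27z_2$, the Schur complement of the invertible lower right block is
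\[
\varepsilon^2\bigl(S_4-2S_3S_3^*+O(\varepsilon)\bigr).
\]
The operator $S_4-2S_3S_3^*$ is a single shift on $\Ker S_3^*$, and is the invertible operator $S_4-2$ on the complement. So it is Fredholm of index $-1$, and the same holds for $T_f$ when $\varepsilon>0$ is small.
\end{proof}

\section{Gapped Topological Invariants for Corners of Any Codimension}
\label{Sect.6}
Consider a Hamiltonian on $(\Z_{\geq0})^d\times\Z^{n-d}$ given by a self-adjoint matrix $H$ over $\TT_d\otimes C(\T^{n-d})$. This includes the Dirichlet restriction of every continuous Bloch Hamiltonian, with no condition on the hopping range. It also includes finite-range perturbations supported near a boundary stratum and invariant under translations along it. We assume that the $d$ face operators of $H$ are invertible, that is, gapped at zero energy.

As in \cite[Sect.~6]{Ha23}, the Altland--Zirnbauer symmetries make $H$, after adding a constant summand if necessary, or its off-diagonal block in the chiral classes, a Fredholm element $T$ of some class $i$. The classes A and AIII correspond to the complex degrees $0$ and $1$. The classes AI, BDI, D, DIII, AII, CII, C and CI correspond to the real degrees $0,1,\dots,6,-1$. The class $\ind T$ is the invariant of corner states studied in \cite{Ha21}. Theorem~\ref{main} with $B=C(\T^{n-d})$ gives the following.

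\begin{corollary}\label{corner}
In each of the ten classes, the extended symbol defines a gapped invariant
\[
[T^E]\in K^{-i}(\tS^{2d-1}\times\T^{n-d}),
\]
where in the real classes we use $KR$-theory for complex conjugation. Its image under $\beta$ is the corner state invariant $\ind T$. Two systems have the same gapped invariant if and only if their collections of face operators are stably homotopic through compatible, gapped collections with the given symmetries.
\end{corollary}

\begin{example}
For $n=d=3$ in class AIII, the number of corner zero modes, counted with chirality, is the five-dimensional winding number in Corollary~\ref{finite}. By Proposition~\ref{scalar}, it can be nonzero for a model with only two bands and finite hopping range.
\end{example}

\begin{example}
Let $n=3$ and $d=2$, and consider the Dirichlet restriction of a smooth Bloch Hamiltonian $H$ of class A. The argument for Theorem~\ref{integral}, with one more parameter, shows that $H^e$ is smooth on both closed pieces of $\tS^3\times\T$. So is its negative spectral projection $P$. The second Chern number, which counts hinge states by \cite[Example~6.4]{Ha23}, is therefore the Chern--Weil integral
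\[
\frac1{8\pi^2}\int_{\tS^3\times\T}\tr\bigl(P(dP)^4\bigr).
\]
There is no contribution from $c_1$, since $H^2(\tS^3\times\T)=0$.
\end{example}

\begin{remark}
The results apply to every rational simplicial cone. Let the cone be spanned by linearly independent $v_1,\dots,v_d\in\Z^d$, and put $R=\Z^d\cap\sum_j[0,1)v_j$. Each lattice point of the cone is uniquely of the form $r+\sum_jm_jv_j$ with $r\in R$ and $m_j\in\Z_{\geq0}$. A Toeplitz operator on the cone with a continuous symbol of size $N$ is thus an orthant Toeplitz operator with a continuous symbol of size $N|R|$.
\end{remark}

\end{document}
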